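\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ue}{u_\ep}
\newcommand{\ve}{v_\ep}
\newcommand{\we}{w_\ep}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\title{A short proof of the stability of partially congested fronts\\
in a one-dimensional Navier-Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Dalibard and Perrin on the nonlinear stability of partially congested viscous shocks for the one-dimensional Navier-Stokes equations with a singular pressure. The integrated effective velocity relaxes pointwise towards the integrated velocity, and the latter solves a heat equation. One weighted energy identity, one heat estimate and a maximum principle for an ODE are then enough to keep the solution away from the singularity. We recover the stability estimates, with their dependence on the intensity of the pressure, under a weaker smallness condition.
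\end{abstract}

\section{Introduction}

We study the stability of traveling fronts of the compressible Navier-Stokes equations
\begin{equation}\label{eq:NS}
\p_t v-\p_x u=0,\qquad
\p_t u+\p_x p_\ep(v)-\mu\,\p_x\Big(\frac{\p_x u}{v}\Big)=0,
\qquad (t,x)\in\R_+\times\R.
\end{equation}
Here $x$ is the Lagrangian mass coordinate, $u$ the velocity, $v>1$ the specific volume and $\mu>0$ the viscosity. The pressure law is
\[
p_\ep(v)=\frac{\ep}{(v-1)^\gamma},\qquad \gamma>0,\quad 0<\ep\ll1 .
\]

This pressure penalizes the constraint $v\geq1$ of congested flows. The model comes from \cite{BPZ}, and from \cite{DHN} when $\mu=0$. It approximates a two-phase system in which a pressureless fluid meets an incompressible one; see \cite{DP3} for strong solutions of that system. Dalibard and Perrin \cite{DP} described the fronts of \eqref{eq:NS} that join the almost congested state $v_-=1+\ep^{1/\gamma}$ to a fixed state $v_+>1$. They proved that these fronts are asymptotically stable under zero-mass perturbations whose size is an explicit power of $\ep$. Our goal is a simpler proof of this stability result.

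\medskip
The energy method for such problems goes back to Matsumura and Nishihara \cite{MN}, who worked with primitives of the perturbation and needed in general a restriction on the amplitude of the shock. Vasseur and Yao \cite{VY} removed the restriction by means of the effective velocity $w=u-\mu\p_x\ln v$ of Shelukhin \cite{Sh} and Bresch and Desjardins \cite{BD}. He and Huang \cite{HH} extended this approach to general pressures and viscosities. Huang and Yuan \cite{HY}, who treat periodic perturbations, use $w$ for the low-order estimates and return to $u$ for the higher ones. In these works the pressure is fixed, and the perturbation is controlled through a hierarchy of Sobolev estimates.

The proof in \cite{DP}, summarized in \cite{DP2}, tracks $\ep$ through such a hierarchy; a related scheme is used in \cite{DM} for a singular viscosity. It involves three coupled levels of energy estimates, commutators with the linearized operator, and a global contraction argument for which the three levels are estimated again. The velocity is then constructed separately, and two rounds of $L^1$ estimates justify the use of primitives. We show that most of these steps can be avoided if the two velocities $w$ and $u$ are taken as the unknowns.

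\subsection*{Main results}

Fix $v_+>1$ and $u_+\in\R$, and set
\[
h:=\ep^{1/\gamma},\qquad v_-:=1+h,\qquad
s_\ep:=\Big(\frac{p_\ep(v_-)-p_\ep(v_+)}{v_+-v_-}\Big)^{1/2},\qquad
u_-:=u_++s_\ep(v_+-v_-).
\]
Our only assumption on $\ep$ is $h\leq\min(1,(v_+-1)/2)$. Let $(\ue,\ve)$ be a traveling front of speed $s_\ep$ with limits $(u_\pm,v_\pm)$ at $\pm\infty$ (see Section~\ref{sec:profile}; the shift is arbitrary), and let $\we:=\ue-\mu\p_x\ln\ve$. The letter $C$ denotes positive constants that depend only on $v_+,\mu,\gamma$. We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $L^1_0$ for the space of integrable functions with zero integral.

In terms of $w$, the momentum equation reads $\p_tw+\p_xp_\ep(v)=0$. Writing $(w-\we,v-\ve)=\p_x(W,V)$, we are led to the integrated system
\begin{equation}\label{eq:WV}
\begin{gathered}
\p_tW+p_\ep(v)-p_\ep(\ve)=0,\qquad
\p_tV-\p_xW-\mu\,\p_x\ln\frac{v}{\ve}=0,\\
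v=\ve+\p_xV,\qquad (W,V)_{|t=0}=(W_0,V_0).
\end{gathered}
\end{equation}
Solutions are always required to satisfy $v>1$, so that the pressure is defined. With the weight $b:=-1/p_\ep'(\ve)>0$, the energy and the dissipation of \cite{DP} are
\[
\cE:=\sum_{k=0}^2h^{2k}\int_\R\big(b|\p_x^kW|^2+|\p_x^kV|^2\big),\qquad
\cD:=\sum_{k=0}^2h^{2k}\int_\R\big(\p_x\ve|\p_x^kW|^2+|\p_x^{k+1}V|^2\big).
\]
We measure the initial data by
\[
\alpha:=\Big(\int_\R \big(b_{|t=0}W_0^2+V_0^2\big)\Big)^{1/2},\qquad
\beta:=\frac{\alpha}{h}+\|\p_xW_0\|+\|\p_x^2V_0\|,\qquad
A:=\frac{\cE(0)^{1/2}}{h^2}.
\]

\begin{thm}[Global strong solutions of the integrated system]\label{thm:WV}
There exist $\delta,\delta_0>0$, depending only on $v_+,\mu,\gamma$, with the following property. Let $(W_0,V_0)\in H^2(\R)^2$ satisfy
\begin{equation}\label{hyp:DP}
\cE(0)\leq\delta_0^2\,\ep^{5/\gamma},
\end{equation}
or, more generally,
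\begin{equation}\label{hyp:new}
\alpha\beta^3\leq\delta^4\,\ep^{4/\gamma}.
\end{equation}
Then \eqref{eq:WV} has a unique global solution with
\[
W\in\cC([0,+\infty);H^2),\qquad
V\in\cC([0,+\infty);H^2)\cap L^2_{\rm loc}([0,+\infty);H^3).
\]
It satisfies $v\geq1+h/2$, $\p_xV\in L^2(\R_+;H^2)$, and
\begin{equation}\label{est:main}
\sup_{t\geq0}\cE(t)+\int_0^{+\infty}\cD(t)\,dt\leq C\,\cE(0).
\end{equation}
In particular, under \eqref{hyp:DP} the left-hand side is at most $C\delta_0^2\ep^{5/\gamma}$.
\end{thm}

\begin{thm}[Nonlinear asymptotic stability of the fronts]\label{thm:stab}
Let $v_0>1$ and
\[
\psi_0:=u_0-\ue(0)\in W^{1,1}\cap H^1,\qquad
\phi_0:=v_0-\ve(0)\in W^{1,1}\cap H^2 .
\]
Set $w_0:=u_0-\mu\p_x\ln v_0$, and assume that $(w_0-\we(0),\phi_0)=\p_x(W_0,V_0)$, where $(W_0,V_0)\in H^2\times H^3$ satisfies \eqref{hyp:DP} or \eqref{hyp:new}. Then \eqref{eq:NS} has a unique global solution with data $(u_0,v_0)$ such that
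\[
u-\ue\in\cC([0,+\infty);H^1\cap L^1_0),\qquad
v-\ve\in\cC([0,+\infty);H^1\cap L^1_0)\cap L^2(\R_+;H^2).
\]
It satisfies $v\geq1+h/2$ and
\begin{gather}
\|(u-\ue,v-\ve)\|_{L^\infty(\R_+;H^1)}+\|v-\ve\|_{L^2(\R_+;H^2)}
\leq C\big(\|\p_x\psi_0\|+A+A^3\big),\label{est:H1}\\
\|(u-\ue,v-\ve)(t)\|_{L^1}\leq Ce^{Ct/h^2}\|(\psi_0,\phi_0)\|_{W^{1,1}},\label{est:L1}\\
\lim_{t\to+\infty}\ \sup_{x\in\R}\big|(u-\ue,v-\ve)(t,x)\big|=0.\label{est:decay}
\end{gather}
Under \eqref{hyp:DP} we have $A\leq\delta_0h^{1/2}$, so that the bound \eqref{est:H1} is uniform in $\ep$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item With hypothesis \eqref{hyp:DP}, these are the two theorems of \cite{DP}. The assumption $\phi_0\in W^{2,1}$ made there is not needed.
\item Condition \eqref{hyp:new} admits larger data and puts no restriction on the size of $\p_x^2W_0$. For instance, let $W_0=0$ and $V_0=\lambda V_*$ with $V_*\neq0$ fixed. Then \eqref{hyp:DP} requires $|\lambda|\lesssim\ep^{5/(2\gamma)}$, while \eqref{hyp:new} requires only $|\lambda|\lesssim\ep^{7/(4\gamma)}$.
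\item The statement in \cite{DP} reads $V\in L^2(\R_+;H^3)$. This must be understood as $\p_xV\in L^2(\R_+;H^2)$, which is what is proved there. In general $V$ itself is not in $L^2(\R_+\times\R)$; see Remark~\ref{rem:L2}.
\end{itemize}
\end{rem}

The proofs rest on the unknown $U=W+\mu\ln(v/\ve)$, which is the primitive of $u-\ue$. Since the pressure is decreasing, $\p_tW$ has the sign of $U-W$. A bound on $\sup|U|$ therefore bounds both $W$ and $\ln(v/\ve)$, with no loss in $\ep$. Such a bound follows from the basic weighted energy identity and from the heat equation for $U$, in which the pressure is only a source term. No nonlinear term is differentiated in this argument. The rest of \eqref{est:main} follows from one scalar identity and interpolation, and \eqref{est:L1} from one $L^2$ estimate with a weight built on the data.

Several ingredients are borrowed. The weighted identity \eqref{eq:energy} is the one of \cite{VY,DP}, except that we do not linearize the diffusion. The use of both velocities appears in \cite{HY} and in the $L^1$ estimates of \cite{DP}. Pointwise bounds on $v$ from the integrated momentum equation go back to Kazhikhov and Shelukhin \cite{KS}. Haspot \cite{Ha1,Ha2} used the relaxation of $w$ towards $u$ to bound $w$ in $L^\infty$; we apply this mechanism to the primitives of the perturbation. Finally, controlling $L^1$ by an $L^2$ norm whose weight is adapted to the function is in the spirit of Beurling \cite{Be}. Apart from standard facts on ODEs and Sobolev spaces, everything we use is proved below.

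\medskip
Section~\ref{sec:profile} collects the few properties of the front that we need. Theorem~\ref{thm:WV} is proved in Section~\ref{sec:WV} and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. The proofs of three elementary lemmas are given in Section~\ref{sec:lemmas}.

\section{The partially congested profile}\label{sec:profile}

\begin{lemma}[Bounds on the profile and on the weight]\label{lem:profile}
The front $(\ue,\ve)$ exists and is unique up to a shift. We have $C^{-1}\leq s_\ep\leq C$, $v_-<\ve<v_+$, and
\begin{gather}
0<\p_x\ve\leq C,\qquad \|\p_x\ve\|\leq C,\qquad |\p_x^2\ve|\leq Ch^{-1}\p_x\ve,\label{est:profile}\\
b\geq h/\gamma,\qquad \p_x\ve\leq\p_xb\leq Ch^{-1}b,\qquad \p_tb=-s_\ep\p_xb.\label{est:b}
\end{gather}
\end{lemma}

\begin{proof}
We have $p_\ep(v_-)=1$, $p_\ep(v_+)\leq2^{-\gamma}$ and $(v_+-1)/2\leq v_+-v_-\leq v_+-1$. This gives the bounds on $s_\ep$. After one integration, the traveling wave equations become
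\[
\ue=u_++s_\ep(v_+-\ve),\qquad \mu s_\ep\,\p_x\ve=\ve\,G(\ve),
\]
where $G(y):=s_\ep^2(v_+-y)+p_\ep(v_+)-p_\ep(y)$ is the gap between $p_\ep$ and its chord over $[v_-,v_+]$. Thus $G(v_\pm)=0$, and on $(v_-,v_+)$ we have $0<G\leq1$ and $|G'|\leq s_\ep^2+\gamma/h$. The ODE therefore has an increasing solution joining $v_-$ to $v_+$, unique up to a shift. The pointwise bounds in \eqref{est:profile} follow from the ODE and its derivative, and $\|\p_x\ve\|^2\leq C\int\p_x\ve\leq C$. Finally, \eqref{est:b} follows from $p_\ep(\ve)\leq1$, $\ve-1\geq h$ and
\[
b=\frac{\ve-1}{\gamma p_\ep(\ve)},\qquad
\p_xb=\frac{\gamma+1}{\gamma p_\ep(\ve)}\,\p_x\ve=\frac{(\gamma+1)\,b}{\ve-1}\,\p_x\ve.\qedhere
\]
\end{proof}

Note that $b$ is bounded for each fixed $\ep$. Since $b\geq h/\gamma$ and $h\leq1$, we also have
\begin{equation}\label{est:ab}
\alpha\leq h^2A,\qquad\beta\leq CA.
\end{equation}
Under \eqref{hyp:DP} this gives $\alpha\beta^3\leq Ch^2A^4\leq C\delta_0^4h^4$. Hence \eqref{hyp:DP} implies \eqref{hyp:new} when $\delta_0$ is a small multiple of $\delta$, and from now on we assume only \eqref{hyp:new}.

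\section{Global well-posedness of the integrated system}\label{sec:WV}

In this section we prove Theorem~\ref{thm:WV}. By a \emph{solution on $[0,T]$} we mean a solution of \eqref{eq:WV} with $W,V\in\cC([0,T];H^2)$, $V\in L^2(0,T;H^3)$ and $v>1$. Since $v-\ve\in\cC([0,T];H^1)$, the values of $v$ then lie in a compact subset of $(1,+\infty)$. The norms of $L^2_{t,x}$ and $L^\infty_{t,x}$ are taken over $(0,T)\times\R$.

\subsection{Reformulation in terms of the two velocities}

Set $\ell:=\ln(v/\ve)$ and $U:=W+\mu\ell$. We regard
\begin{equation}\label{def:qf}
v=\ve e^\ell,\qquad \phi:=v-\ve,\qquad q:=p_\ep(v)-p_\ep(\ve),\qquad
f:=-q+\mu s_\ep\frac{\p_x\ve}{\ve}\big(1-e^{-\ell}\big)
\end{equation}
as functions of $\ell$, and we note that
\begin{equation}\label{eq:dphi}
\p_x\phi=v\,\p_x\ell+\frac{\p_x\ve}{\ve}\phi,\qquad
\p_t\phi=v\,\p_t\ell-s_\ep\frac{\p_x\ve}{\ve}\phi.
\end{equation}
System \eqref{eq:WV} reads $\p_tW=-q$, $\p_tV=\p_xU$. In particular $\p_t\phi=\p_x^2U$, and \eqref{eq:dphi} gives
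\begin{equation}\label{eq:WU}
\p_tW=-q,\qquad \p_tU-\frac{\mu}{v}\,\p_x^2U=f,\qquad \ell=\frac{U-W}{\mu}.
\end{equation}
For a solution on $[0,T]$, the functions $\phi,\ell,q$ belong to $\cC([0,T];H^1)\cap L^2(0,T;H^2)$. Hence $W\in H^1(0,T;H^2)$ and
\[
U\in Y_T:=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset\cC([0,T];H^1).
\]
This regularity justifies all the energy identities of this section.

Conversely, let $(W,U)\in\cC([0,T];H^2)\times Y_T$ solve \eqref{eq:WU} with $v>1$ and with data $W_0$ and $U_0:=W_0+\mu\ell_0$, where $\ell_0:=\ln(1+\p_xV_0/\ve(0))$. Then $\p_t\phi=\p_x^2U$ by \eqref{eq:dphi}. So $V:=V_0+\int_0^t\p_xU$ satisfies $\p_xV=\phi$, and $(W,V)$ is a solution on $[0,T]$. The two formulations are thus equivalent.

The next three lemmas are proved in Section~\ref{sec:lemmas}. We set $\eta_0:=1/(4v_+)$ and
\[
[U]_T^2:=\sup_{t\leq T}\|\p_xU(t)\|^2+\|\p_x^2U\|_{L^2_{t,x}}^2+\|\p_tU\|_{L^2_{t,x}}^2.
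\]

\begin{lemma}[Nonlinear terms]\label{lem:NL}
Let $0<\eta\leq\eta_0$, and let $\ell\in H^1(\R)$ satisfy $|\ell|\leq\eta h$. Then
\begin{equation}\label{est:phi}
|\ell|\leq|\phi|\leq2v_+|\ell|\leq h/2,\qquad 1+h/2\leq v\leq2v_+,
\end{equation}
and
\begin{equation}\label{est:qf}
|bq+\phi|\leq \frac{C}{h}\,\ell^2,\qquad |f|\leq \frac Ch\,|\ell|,\qquad
|\p_xf|\leq\frac Ch\,|\p_x\ell|+\frac{C}{h^2}\,|\ell|.
\end{equation}
If $\ell\in H^2$, then $b\,\p_x^2q=-\kappa\,\p_x^2\ell+r$ and $\p_x^2\phi=v\,\p_x^2\ell+\tilde r$, where $C^{-1}\leq\kappa\leq C$ and
\begin{equation}\label{est:r}
\|r\|+\|\tilde r\|\leq C\eta\,\|\p_x^2\ell\|+\frac{C}{\eta h^2}\,\|\ell\|.
\end{equation}
\end{lemma}

\begin{lemma}[Heat equation]\label{lem:heat}
Let $m\in\cC([0,T];L^\infty)$ with $\mu/(2v_+)\leq m\leq\mu$, let $f\in L^2_{t,x}$ and $U_0\in H^1$. The equation $\p_tU-m\,\p_x^2U=f$ has a unique solution $U\in Y_T$ with $U(0)=U_0$, and
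\[
[U]_T\leq CM,\qquad M:=\|\p_xU_0\|+\|f\|_{L^2_{t,x}}.
\]
If moreover $U_0\in H^2$, $\p_xf\in L^2_{t,x}$ and $\Lambda:=\sup_t\|\p_xm\|<\infty$, then $\p_xU\in Y_T$ and
\[
[\p_xU]_T\leq C\big(\|\p_x^2U_0\|+\|\p_xf\|_{L^2_{t,x}}+\Lambda^2M\big).
\]
\end{lemma}

\begin{lemma}[Local existence]\label{lem:local}
Let $(W_0,V_0)\in H^2(\R)^2$ with $|\ell_0|\leq\eta_0h/2$. There is a solution on some interval $[0,T]$, where $T>0$ depends only on $\ep,v_+,\mu,\gamma$ and on an upper bound for $\|(W_0,V_0)\|_{H^2}$. Any two solutions with these data coincide near $t=0$.
\end{lemma}

\subsection{Construction of global solutions}

We will use repeatedly the inequalities $\|g\|_{L^\infty}^2\leq\|g\|\,\|\p_xg\|$ and $\|\p_xg\|^2\leq\|g\|\,\|\p_x^2g\|$, together with $\alpha\leq h\beta\leq\beta$. With $\phi_0=\p_xV_0$, they give at the initial time
\begin{equation}\label{est:init0}
\|\phi_0\|^2\leq\alpha\beta,\qquad \|W_0\|^2\leq\gamma\alpha^2/h\leq\gamma\alpha\beta,
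\end{equation}
and therefore $|\phi_0|+|W_0|\leq C(\alpha\beta^3)^{1/4}\leq C\delta h$. For small $\delta$ we deduce that $\ve(0)+\phi_0>1$, so that $|\ell_0|\leq|\phi_0|$. Using also \eqref{eq:dphi}, we get
\begin{equation}\label{est:init}
\|W_0\|_{L^\infty}+\|\ell_0\|_{L^\infty}\leq C\delta h,\qquad \|\p_xU_0\|\leq C\beta .
\end{equation}
The only quantity that has to remain small is
\[
N(T):=\|W\|_{L^\infty_{t,x}}+\|\ell\|_{L^\infty_{t,x}}.
\]

\begin{prop}\label{prop:apriori}
There exists $\eta\in(0,\eta_0/2]$, depending only on $v_+,\mu,\gamma$, such that the following holds if $\delta$ is small enough in terms of the same parameters. If a solution on $[0,T]$ satisfies \eqref{hyp:new} and $N(T)\leq\eta h$, then
\[
N(T)\leq\frac{\eta h}{2}\qquad\text{and}\qquad \sup_{[0,T]}\cE+\int_0^T\cD\leq C\cE(0).
\]
\end{prop}

\begin{proof}
The first three steps bound $N(T)$, with constants independent of $\eta$ and $\delta$.

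\medskip\noindent\emph{Step 1: weighted energy estimate.}
We multiply $\p_tW=-q$ by $bW$ and $\p_tV=\p_x(W+\mu\ell)$ by $V$. Since $\p_xV=\phi$, we obtain
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\int_\R(bW^2+V^2)+\frac{s_\ep}{2}\int_\R\p_xb\,W^2+\mu\int_\R\phi\,\ell
=-\int_\R W(bq+\phi).
\end{equation}
By Lemma~\ref{lem:NL}, $\phi\,\ell\geq\ell^2$ and the right-hand side is at most $C\eta\|\ell\|^2$. It is absorbed if $\eta$ is small, and \eqref{est:b}, \eqref{est:phi} give
\begin{equation}\label{est:0}
\sup_{[0,T]}\int_\R(bW^2+V^2)+\int_0^T\!\!\int_\R\big(\p_x\ve\,W^2+\ell^2+\phi^2\big)\leq C\alpha^2.
\end{equation}

\medskip\noindent\emph{Step 2: heat estimate.}
By \eqref{est:qf} and \eqref{est:0}, $\|f\|_{L^2_{t,x}}\leq C\alpha/h\leq C\beta$. Lemma~\ref{lem:heat} with $m=\mu/v$ and \eqref{est:init} yield
\begin{equation}\label{est:U}
[U]_T\leq C\beta .
\end{equation}
Since $\p_t\phi=\p_x^2U$, we infer from \eqref{est:init0}, \eqref{est:0} and \eqref{est:U} that
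\begin{equation}\label{est:phiL2}
\|\phi(t)\|^2\leq\|\phi_0\|^2+2\|\phi\|_{L^2_{t,x}}\|\p_x^2U\|_{L^2_{t,x}}\leq C\alpha\beta.
\end{equation}
Also $\|W\|^2\leq C\alpha^2/h\leq C\alpha\beta$. Hence $\|U\|^2=\|W+\mu\ell\|^2\leq C\alpha\beta$, and
\[
\|U(t)\|_{L^\infty}^4\leq\|U\|^2\|\p_xU\|^2\leq C\alpha\beta^3\leq C\delta^4h^4.
\]

\medskip\noindent\emph{Step 3: maximum principle.}
Fix $x\in\R$. The function $t\mapsto W(t,x)$ is $\cC^1$. Its derivative $p_\ep(\ve)-p_\ep(\ve e^\ell)$ has the sign of $\ell$, which is the sign of $U-W$. Thus $|W(t,x)|$ decreases whenever it exceeds $\|U\|_{L^\infty_{t,x}}$, and
\[
\|W\|_{L^\infty_{t,x}}\leq\max\big(\|W_0\|_{L^\infty},\|U\|_{L^\infty_{t,x}}\big)\leq C\delta h.
\]
As $\mu\ell=U-W$, we get $N(T)\leq C\delta h$. Once $\eta$ has been fixed in Step 4, we take $\delta$ so small that $C\delta\leq\eta/2$, here and in \eqref{est:init}. This proves the first claim.

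\medskip\noindent\emph{Step 4: second derivatives.}
By Lemma~\ref{lem:NL}, $b\,\p_t\p_x^2W=\kappa\,\p_x^2\ell-r$. Multiplying by $\p_x^2W=\p_x^2U-\mu\p_x^2\ell$, we find
\begin{align*}
\frac12\frac{d}{dt}\int_\R b|\p_x^2W|^2+\frac{s_\ep}{2}\int_\R\p_xb\,|\p_x^2W|^2
&=\int_\R(\kappa\,\p_x^2\ell-r)(\p_x^2U-\mu\,\p_x^2\ell)\\
&\leq-\frac\mu2\int_\R\kappa|\p_x^2\ell|^2+C\|\p_x^2U\|^2+C\|r\|^2.
\end{align*}
By \eqref{est:r}, $\|r\|^2\leq C\eta^2\|\p_x^2\ell\|^2+C\eta^{-2}h^{-4}\|\ell\|^2$. We now fix $\eta$ so small that Step 1 applies and that the first of these terms is absorbed. We integrate in time, and use $\p_x^2\phi=v\,\p_x^2\ell+\tilde r$ together with \eqref{est:0}, \eqref{est:U} and \eqref{est:ab}:
\begin{multline}\label{est:2}
\sup_{[0,T]}\int_\R b|\p_x^2W|^2
+\int_0^T\!\!\int_\R\big(\p_x\ve|\p_x^2W|^2+|\p_x^2\ell|^2+|\p_x^2\phi|^2\big)\\
\leq C\big(A^2+\beta^2+h^{-4}\alpha^2\big)\leq CA^2.
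\end{multline}

\medskip\noindent\emph{Step 5: interpolation.}
Each of the weights $\rho\in\{1,b,\p_x\ve\}$ satisfies $|\p_x\rho|\leq C\rho/h$. For $g\in H^2$, the identity $\int\rho|\p_xg|^2=-\int g(\rho\,\p_x^2g+\p_x\rho\,\p_xg)$ and Young's inequality give
\begin{equation}\label{est:interp}
h^2\int_\R\rho\,|\p_xg|^2\leq C\int_\R\rho\,\big(g^2+h^4|\p_x^2g|^2\big).
\end{equation}
So the terms $k=1$ of $\cE$ and $\cD$ are controlled by the terms $k=0$ and $k=2$. Since $h^4A^2=\cE(0)$, estimates \eqref{est:0} and \eqref{est:2} give the required bound for all of the latter except $h^4\|\p_x^2V\|^2=h^4\|\p_x\phi\|^2$ in $\cE$. For this term, \eqref{est:interp} with $\rho=b$ gives $\|\p_xW\|^2\leq\gamma h^{-1}\int b|\p_xW|^2\leq ChA^2$. By \eqref{eq:dphi}, \eqref{est:U} and \eqref{est:phiL2},
\[
\|\p_x\phi\|\leq C\big(\|\p_xU\|+\|\p_xW\|+\|\phi\|\big)\leq CA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WV}]
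Lemma~\ref{lem:local} can be applied from any initial time, since this only shifts the front. As $\eta\leq\eta_0/2$, a solution on $[0,T]$ with $N(T)\leq\eta h$ is then the only solution on $[0,T]$ with its data: if another one agrees with it up to a time $t<T$, the two agree slightly beyond $t$.

Let $T^*$ be the supremum of the times $T$ for which such a solution exists. By \eqref{est:init}, Lemma~\ref{lem:local} and the continuity of $N$, we have $T^*>0$. By Proposition~\ref{prop:apriori}, $N\leq\eta h/2$ on $[0,T^*)$ and $(W,V)$ is bounded in $H^2$ there. If $T^*$ were finite, Lemma~\ref{lem:local} would extend the solution past $T^*$, and the bound $N\leq\eta h$ would persist for a short time. This is impossible, so $T^*=+\infty$. The estimates follow from Proposition~\ref{prop:apriori} and \eqref{est:phi}.
\end{proof}

\begin{rem}\label{rem:L2}
Let $W_0=0$ and $V_0=\lambda(1+x^2)^{-1/3}$, with $\lambda>0$ so small that \eqref{hyp:DP} holds. Let $\chi_R:=\chi(\cdot/R)$, where $R\geq1$ and $0\leq\chi\in\cC_c^\infty(1,2)$, $\chi\neq0$. With constants independent of $R$, we have $\int V_0\chi_R\gtrsim R^{1/3}$, and by Step 2,
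\[
\Big|\frac{d}{dt}\int_\R V\chi_R\Big|=\Big|\int_\R U\chi_R'\Big|\lesssim R^{-1/2}.
\]
Hence $\|V(t)\|\gtrsim R^{-1/6}$ during a time of order $R^{5/6}$, and $\int_0^\infty\|V\|^2\gtrsim R^{1/2}$ for every $R$. Thus $V\notin L^2(\R_+\times\R)$.
\end{rem}

\section{Asymptotic stability of the front $(\ue,\ve)$}\label{sec:stab}

We now prove Theorem~\ref{thm:stab}. Let $(W,V)$ be given by Theorem~\ref{thm:WV}, and set
\[
\psi:=\p_xU,\qquad u:=\ue+\psi,\qquad v=\ve+\phi .
\]
Then $\psi(0)=\p_xW_0+\mu\p_x\ell_0=\psi_0$, so that $U_0\in H^2$. Moreover,
\begin{equation}\label{eq:phipsi}
\p_t\phi=\p_x\psi,\qquad \p_t\psi=\p_x\Big(\frac\mu v\,\p_x\psi+f\Big).
\end{equation}
Since $\p_x\ue=-s_\ep\p_x\ve$, the last bracket equals $\mu\p_xu/v-\mu\p_x\ue/\ve-q$. Hence $(u,v)$ solves \eqref{eq:NS} with data $(u_0,v_0)$.

\subsection*{$H^1$ estimates}

By \eqref{est:main}, the norm of $\phi$ in $L^\infty(\R_+;H^1)\cap L^2(\R_+;H^2)$ is at most $CA$. We apply the second part of Lemma~\ref{lem:heat} to \eqref{eq:WU}. Here $M\leq C\beta\leq CA$, and $\Lambda\leq C(1+A)$ by \eqref{est:profile}. By \eqref{est:qf}, \eqref{est:0} and \eqref{est:2},
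\[
\|\p_xf\|_{L^2_{t,x}}\leq C\big(\|\p_x^2\ell\|_{L^2_{t,x}}+h^{-2}\|\ell\|_{L^2_{t,x}}\big)\leq CA.
\]
Therefore, for every $T>0$, we have $\psi\in Y_T\subset\cC([0,T];H^1)$ and
\begin{equation}\label{est:psi}
[U]_T+[\psi]_T\leq C\big(\|\p_x\psi_0\|+A+A^3\big).
\end{equation}
This proves \eqref{est:H1}.

\subsection*{$L^1$ estimates}

We may assume that $(\phi_0,\psi_0)\neq0$. Define
\[
\sigma:=e^{-|\cdot|}*\big(|\phi_0|+|\p_x\phi_0|+|\psi_0|+|\p_x\psi_0|\big).
\]
Then $\sigma>0$, $|\sigma'|\leq\sigma$ and $\|\sigma\|_{L^1}\leq C\|(\psi_0,\phi_0)\|_{W^{1,1}}$. Moreover $|\phi_0|+|\psi_0|\leq\sigma$, because $g(x)=\int_{-\infty}^xe^{y-x}(g+g')(y)\,dy$ for all $g\in W^{1,1}$.

For $\theta>0$, the weight $\rho:=1/(\sigma+\theta)$ is bounded and $|\rho'|\leq\rho$. By \eqref{eq:phipsi},
\begin{align*}
\frac12\frac{d}{dt}\int_\R\rho\,(\phi^2+\psi^2)
&=\int_\R\rho\,\phi\,\p_x\psi-\int_\R(\rho\,\p_x\psi+\rho'\psi)\Big(\frac\mu v\,\p_x\psi+f\Big)\\
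&\leq\frac{C}{h^2}\int_\R\rho\,(\phi^2+\psi^2).
\end{align*}
We have used $|f|\leq C|\phi|/h$ and Young's inequality, the factors $\p_x\psi$ being absorbed by $-\int\rho\mu|\p_x\psi|^2/v$. Gronwall's lemma and the limit $\theta\to0$ give $\int(\phi^2+\psi^2)/\sigma\leq e^{Ct/h^2}\|\sigma\|_{L^1}$. By the Cauchy-Schwarz inequality, for every $R\geq0$,
\[
\int_{|x|\geq R}\big(|\phi|+|\psi|\big)(t)
\leq Ce^{Ct/h^2}\|\sigma\|_{L^1}^{1/2}\Big(\int_{|x|\geq R}\sigma\Big)^{1/2}.
\]
The case $R=0$ is \eqref{est:L1}. For large $R$, the tails are small uniformly on bounded time intervals, so the continuity of $(\phi,\psi)$ in $L^2$ implies its continuity in $L^1$. Finally, $\phi$ and $\psi$ have zero integral, since they are the derivatives of $V,U\in H^1$.

\subsection*{Uniqueness}

Let $(u,v)$ be any solution in the class of Theorem~\ref{thm:stab}, and define $\phi,\psi,\ell,q$ from it. Set $V:=V_0+\int_0^t\psi$ and $W:=W_0-\int_0^tq$. The equations $\p_tv=\p_xu$ and $\p_tw=-\p_xp_\ep(v)$ give $\p_xV=\phi$ and $\p_xW=w-\we=\psi-\mu\p_x\ell$. Thus $(W,V)$ solves \eqref{eq:WV}. It belongs to the class of Theorem~\ref{thm:WV}, because $\phi,q\in\cC([0,T];H^1)\cap L^2(0,T;H^2)$ for all $T$. Hence it is the solution given by that theorem, and $(u,v)=(\ue+\p_tV,\ve+\p_xV)$ is uniquely determined.

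\subsection*{Long-time behavior}

By \eqref{est:0} and \eqref{est:psi}, the function $\|\phi\|^2+\|\p_x\psi\|^2$ is integrable on $\R_+$, and so is its derivative $2\int(\phi\,\p_x\psi-\p_x^2\psi\,\p_t\psi)$. It therefore tends to $0$. As $\|\p_x\phi\|$ and $\|\psi\|$ are bounded,
\[
\|\phi(t)\|_{L^\infty}^2+\|\psi(t)\|_{L^\infty}^2
\leq\|\phi\|\,\|\p_x\phi\|+\|\psi\|\,\|\p_x\psi\|\underset{t\to+\infty}{\longrightarrow}0.
\]
This is \eqref{est:decay}, and the proof of Theorem~\ref{thm:stab} is complete.\qed

\section{Proofs of Lemmas \ref{lem:NL}, \ref{lem:heat} and \ref{lem:local}}\label{sec:lemmas}

\subsection{The nonlinear terms}

Since $|\ell|\leq1$, we have $|\phi|=\ve|e^\ell-1|\leq2v_+|\ell|\leq h/2$. The bounds on $v$ follow, and $|\ell|\leq|\phi|$ because $\ln$ is $1$-Lipschitz on $[1,+\infty)$. This is \eqref{est:phi}.

For $y$ between $\ve$ and $v$, the ratio $(y-1)/(\ve-1)$ lies in $[1/2,3/2]$. So $b|p_\ep^{(k)}(y)|$ is comparable to $(\ve-1)^{1-k}$ for $k=1,2,3$. Taylor's formula then gives the bound on $bq+\phi=b\,(q-p_\ep'(\ve)\phi)$. Next, set $z:=\ln\ve$ and $P:=p_\ep\circ\exp$. By \eqref{est:profile}, $|\p_xz|\leq C$ and $|\p_x^2z|\leq C/h$. Between $z$ and $z+\ell$ we have
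\[
C^{-1}\leq-bP'\leq C,\qquad b|P^{(k)}|\leq Ch^{1-k},\qquad |P^{(k)}|\leq Ch^{-k}\qquad(k=1,2,3).
\]
The other two bounds in \eqref{est:qf} follow from the mean value theorem, applied to
\[
f=P(z)-P(z+\ell)+\mu s_\ep\,\p_xz\,(1-e^{-\ell})
\]
and to its derivative in $x$. Finally, for any smooth $F$,
\begin{align*}
\p_x^2\big[F(z+\ell)-F(z)\big]={}&F'(z+\ell)\,\p_x^2\ell+F''(z+\ell)\big(|\p_x\ell|^2+2\,\p_xz\,\p_x\ell\big)\\
&+\big[F''(z+\ell)-F''(z)\big]|\p_xz|^2+\big[F'(z+\ell)-F'(z)\big]\p_x^2z .
\end{align*}
Taking $F=P$ and $F=\exp$, we obtain the two decompositions, with $\kappa=-bP'(z+\ell)$ and
\[
|r|+|\tilde r|\leq C\big(h^{-1}|\p_x\ell|^2+h^{-1}|\p_x\ell|+h^{-2}|\ell|\big).
\]
The identity $\int|\p_x\ell|^4=-3\int\ell\,|\p_x\ell|^2\,\p_x^2\ell$ gives $h^{-1}\|(\p_x\ell)^2\|\leq3\eta\|\p_x^2\ell\|$. Moreover $h^{-1}\|\p_x\ell\|\leq\eta\|\p_x^2\ell\|+\eta^{-1}h^{-2}\|\ell\|$. This proves \eqref{est:r}.\qed

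\subsection{The heat equation}

Multiplying the equation by $-\p_x^2U$, we get
\[
\frac12\frac{d}{dt}\|\p_xU\|^2+\int_\R m|\p_x^2U|^2=-\int_\R f\,\p_x^2U.
\]
Young's inequality and $\p_tU=m\,\p_x^2U+f$ give the first estimate, and hence uniqueness. The function $\p_xU$ solves the same equation with the source $\p_xf+\p_xm\,\p_x^2U$, and
\[
\|\p_xm\,\p_x^2U\|_{L^2_{t,x}}\leq\Lambda\,\|\p_x^2U\|_{L^2_tL^\infty_x}\leq\Lambda\,[U]_T^{1/2}[\p_xU]_T^{1/2}.
\]
So the second estimate follows from the first one and Young's inequality, provided that $[\p_xU]_T$ is finite.

To obtain existence and regularity, let $J_n$ be the Fourier projector on the frequencies $[-n,n]$. We solve the linear ODE $\p_tU^n=J_n(m\,\p_x^2U^n+f)$, $U^n(0)=J_nU_0$, in $J_nL^2$. Since $J_n$ is an orthogonal projector that commutes with $\p_x$, both computations apply to $U^n$, uniformly in $n$. A weak limit of $(U^n)$ in $Y_T$ is the required solution.\qed

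\subsection{Local existence}

Let $T\leq1$ and $X:=L^2\cap L^\infty$. Here $K$ denotes constants that may depend on $\ep$ and on the bound for $\|(W_0,V_0)\|_{H^2}$, but not on $T$ or on the number $R$ below. For $Z\in Y_T$ we have $\|Z(t)-Z(0)\|\leq T^{1/2}[Z]_T$ and $\|\p_x(Z(t)-Z(0))\|\leq2[Z]_T$, so that
\begin{equation}\label{est:short}
\|Z(t)-Z(0)\|_X\leq3\,T^{1/4}[Z]_T .
\end{equation}
The set
\[
\cB:=\Big\{\ell\in\cC([0,T];X):\ \sup_t\|\ell(t)-\ell_0\|_X\leq\eta_0h/2,\quad\|\p_x^2\ell\|_{L^2_{t,x}}\leq R\Big\}
\]
is closed in $\cC([0,T];X)$. Its elements satisfy $|\ell|\leq\eta_0h$, and in this range the quantities $1/v$, $q$, $f$ of \eqref{def:qf} are $K$-Lipschitz functions of $\ell$, pointwise. Given $\ell\in\cB$, let $W:=W_0-\int_0^tq$, let $U$ be given by Lemma~\ref{lem:heat} with $m=\mu/v$, and set $\Phi(\ell):=(U-W)/\mu$.

We have $[U]_T\leq K$ and $\|W(t)-W_0\|_X\leq KT$. Lemma~\ref{lem:NL} with $\eta=\eta_0$ shows that $W\in\cC([0,T];H^2)$ and $\|\p_x^2W(t)\|\leq K(1+T^{1/2}R)$. Hence
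\[
\sup_t\|\Phi(\ell)(t)-\ell_0\|_X\leq KT^{1/4},\qquad \|\p_x^2\Phi(\ell)\|_{L^2_{t,x}}\leq K(1+TR).
\]
By Lemma~\ref{lem:heat} and \eqref{est:short}, the function $e^{\mu t\p_x^2}\ell_0$ obeys the same two bounds. For $R=2K$ and small $T$, the set $\cB$ is thus nonempty and stable under $\Phi$.

For $\ell_1,\ell_2\in\cB$, the difference $U_1-U_2$ vanishes at $t=0$ and solves
\[
(\p_t-m_1\p_x^2)(U_1-U_2)=(m_1-m_2)\,\p_x^2U_2+f_1-f_2.
\]
With $d:=\sup_t\|\ell_1-\ell_2\|_X$, we get $[U_1-U_2]_T\leq Kd$ and $\|W_1-W_2\|_X\leq KTd$. By \eqref{est:short}, $\Phi$ has Lipschitz constant at most $KT^{1/4}$, and is a contraction for all small $T$. Its fixed point gives a solution of \eqref{eq:WU}, hence of \eqref{eq:WV}. For any solution with the same data, the function $\ell$ belongs to $\cB$ when $T$ is small enough and is a fixed point of $\Phi$. This proves uniqueness near $t=0$.\qed

\end{document}
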